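\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Rectangular diagrams of foliations of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernavskikh and Dynnikov showed that co-orientable finite depth foliations in link complements can be presented by rectangular diagrams. We give a simpler proof, in which general position arguments replace normal surface theory. It applies to co-orientable foliations of any depth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our goal is to give a simple proof of the theorem of M.\,Chernavskikh and I.\,Dynnikov~\cite{CD} on rectangular diagrams of foliations, and to free this theorem from the finite depth hypothesis.

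When the three-sphere is viewed as the join of two circles, a rectangle in the product of these circles defines a disc in~$\mathbb S^3$, and suitable collections of rectangles define surfaces~\cite{DP17}. In~\cite{CD} this language is extended to foliations. A diagram of a foliation consists of finitely many one-parameter families of rectangles. The corresponding discs fill the complement of a link except for some cavities, and collapsing the cavities produces the foliation. The two walls of the cavities must be related by elementary moves, called bubble moves and flypes, all of which push the surface in the same direction.

Theorem~8.7 of~\cite{CD} provides such a diagram for every co-orientable taut foliation of finite depth, with the diagram of the link prescribed in advance. This covers the foliations constructed by D.\,Gabai~\cite{Ga}. The authors also sketch how to dispense with tautness, and suggest that a different method might remove the restriction on the depth.

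The proof in~\cite{CD} goes by induction on the depth, and normalizes the leaves with respect to a sequence of triangulations. It uses incompressibility of the leaves, a version of Kneser's finiteness argument for non-compact surfaces, a strengthened representability theorem from~\cite{DP17}, and thin position with almost normal surfaces~\cite{Th}. A second induction handles leaves nested in product regions.

We need none of these tools. The idea is to forget one of the two circles until the very end, and to work with the open book whose binding is the other one. The foliation is carried by a branched surface whose complementary regions are balls. Finger moves rid this branched surface of closed curves in the pages, which takes care of all leaves at once. Next, we sweep each ball by a generic family of discs and simply erase the closed curves that appear in the pages. This creates some handles, but they can be moved to the two ends of the sweep, where they cancel. Finally, we draw the second circle through all the saddles in sight. Every leaf then acquires a rectangular diagram, and the motion of a saddle becomes a chain of flypes.

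Several ingredients have predecessors. Finger moves are used for a single surface by T.\,Ito and K.\,Kawamuro~\cite[Theorem~2.5 and Proposition~2.6]{IK} and in~\cite{DP17}, and Lemma~\ref{finger-lem} adapts them to branched surfaces. Movies of chord diagrams come from the work of I.\,Dynnikov and M.\,Prasolov~\cite{DP20}, where isotopies are decomposed into moves with no control of their direction. Surgery along level circles goes back to J.\,Alexander~\cite{Al}. Compressions are postponed in~\cite[Lemma~10.14]{CD} much as in our reordering of handles, and our chain of flypes is a relative of~\cite[Lemma~10.5]{CD}. Branched surfaces were combined with this open book, for another purpose, by M.\,Lackenby~\cite{La}. From~\cite{CD} we take only what is needed to state the theorem.

Section~\ref{def-sec} contains the definitions and the main result. In Section~\ref{book-sec} we pass from surfaces in the open book to rectangles. Section~\ref{sweep-sec} deals with sweeping a product region, and Section~\ref{branch-sec} with the branched surface. In Section~\ref{proof-sec} we prove the main result for foliations with no compact leaves in the interior, which include all taut ones. The remaining case is settled in Section~\ref{compact-sec}.

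\section{Rectangular diagrams and the main result}\label{def-sec}
We recall the definitions of~\cite{CD} in the form in which we need them. The join~$\mathbb S^3=\mathbb S^1*\mathbb S^1$ has coordinates~$\theta,\varphi\in\mathbb S^1$ and~$\tau\in[0;1]$. The circle~$\mathbb S^1_{\tau=0}$, parametrized by~$\varphi$, is called the \emph{binding}. It bounds the discs~$\theta=\mathrm{const}$, which are called \emph{pages}, and we refer to~$\theta$ as \emph{time}. The circle~$\mathbb S^1_{\tau=1}$ consists of the midpoints of the pages. For~$v=(\theta,\varphi)\in\mathbb T^2$, let~$\widehat v$ be the radius of the page~$\theta$ that ends at~$\varphi$. A \emph{rectangular diagram of a link} is a finite set~$R\subset\mathbb T^2$ having zero or two points on each circle~$\theta=\mathrm{const}$ and on each circle~$\varphi=\mathrm{const}$. It represents the link~$\widehat R=\bigcup_{v\in R}\widehat v$.

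A rectangle~$r=[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]\subset\mathbb T^2$ defines a disc~$\widehat r$, its \emph{tile}, bounded by the radii that correspond to the vertices of~$r$. The tile meets each page~$\theta\in(\theta_1;\theta_2)$ in an arc that separates the part~$(\varphi_1;\varphi_2)$ of the binding from the midpoint. Two rectangles are \emph{compatible} if they are disjoint, or meet only in common vertices, or cross. Crossing means that each of them has one of its two intervals in the interior of the corresponding interval of the other. Tiles of compatible rectangles have disjoint interiors.

A rectangle is \emph{positive} if its tile is co-oriented toward~$\mathbb S^1_{\tau=1}$, and \emph{negative} otherwise. A \emph{diagram} (an oriented rectangular diagram of a quasi-surface in~\cite{CD}) is a finite set of pairwise compatible rectangles whose tiles are co-oriented consistently. It is \emph{closed} if every vertex belongs to two rectangles.

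\begin{defi}
The following operations are called \emph{moves} whenever they take a diagram to a diagram.

A \emph{vertical bubble creation} replaces~$[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]$ by
$$[\theta_1;\theta']\times[\varphi_1;\varphi_2],\qquad[\theta';\theta'']\times[\varphi_2;\varphi_1],\qquad[\theta'';\theta_2]\times[\varphi_1;\varphi_2],$$
where~$[\theta';\theta'']\subset(\theta_1;\theta_2)$. The first and the third rectangles keep the original sign. The move is \emph{positive} if this sign is positive. A \emph{horizontal} bubble creation is obtained by exchanging~$\theta$ and~$\varphi$, and is positive if the original sign is negative. The inverse of a bubble creation that is not positive is a \emph{positive bubble reduction}.

A \emph{positive flype} is, up to reflections in~$\theta$ and in~$\varphi$, the replacement of the left column by the right one in
\begin{equation}\label{flype-eq}
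\begin{array}{ccc}
{[\theta_2;\theta_3]\times[\varphi_1;\varphi_4]}&\qquad&{[\theta_0;\theta_3]\times[\varphi_1;\varphi_2]}\\
{[\theta_1;\theta_2]\times[\varphi_0;\varphi_1]}&&{[\theta_3;\theta_4]\times[\varphi_2;\varphi_3]}\\
{[\theta_0;\theta_1]\times[\varphi_1;\varphi_2]}&&{[\theta_2;\theta_3]\times[\varphi_3;\varphi_4]}\\
{[\theta_1;\theta_4]\times[\varphi_2;\varphi_3]}&&{[\theta_1;\theta_2]\times[\varphi_0;\varphi_3]}
\end{array}
\end{equation}
where the rows have signs~$-,+,-,+$. The~$\theta_i$ and the~$\varphi_i$ are listed in cyclic order, and~$\theta_4=\theta_0$, $\varphi_4=\varphi_0$ are allowed.
\end{defi}

For small~$\varepsilon>0$, the diagram~$\Omega_\varepsilon(R)$ consists of the rectangles $[\theta+\varepsilon;\theta'-\varepsilon]\times[\varphi-\varepsilon;\varphi+\varepsilon]$, one for each ordered pair of distinct points~$(\theta,\varphi),(\theta',\varphi)\in R$, and of the similar rectangles with~$\theta$ and~$\varphi$ exchanged. Its tiles form the boundary~$\widehat\Omega_\varepsilon(R)$ of an open tubular neighborhood~$N_\varepsilon(R)$ of~$\widehat R$. This neighborhood meets a typical page in half-discs adjacent to the binding. Over each time interval~$[\theta-\varepsilon;\theta+\varepsilon]$ with~$(\theta,\varphi)\in R$, two of the half-discs are joined by a strip. We call this part of the neighborhood a \emph{tunnel}.

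\begin{defi}
A \emph{pack} is a family of rectangles, parametrized by a closed interval, whose four sides move continuously and strictly monotonically, one pair of opposite sides inward and the other outward. Its tiles are co-oriented in the direction of motion. The oriented paths traced by the vertices are its \emph{corner arcs}.

Two packs are \emph{almost compatible} if the following holds. Each rectangle of one is compatible with each rectangle of the other, except possibly when one of the two is first in its pack and the other is last. If two corner arcs meet, then their union is the graph of a strictly monotone function, and their orientations agree.
\end{defi}

\begin{defi}\label{foli-def}
Let~$\Xi$ be a finite set of packs, and let~$\Pi_{\min}$ and~$\Pi_{\max}$ be the sets of their first and last rectangles. We call~$\Xi$ a \emph{rectangular diagram of a foliation in the complement of~$\widehat R$} if
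\begin{enumerate}
\item the packs are pairwise almost compatible;
\item $\Pi_{\min}$ is obtained from~$\Pi_{\max}$ by positive flypes and positive bubble moves, followed by adding~$\Omega_\varepsilon(R)$ for some~$\varepsilon$;
\item $\Pi_{\max}$ contains no non-empty closed diagram.
\end{enumerate}
\end{defi}

The tiles of a pack fill a foliated box. The boxes of~$\Xi$ cover~$\mathbb S^3\setminus N_\varepsilon(R)$ except for a \emph{cavity}, that is, a thickened compact surface pinched along its boundary and possibly along some other arcs and points. To \emph{deflate} a cavity means to collapse its thickness. This gives a foliation~$\widehat\Xi$ of~$\mathbb S^3\setminus N_\varepsilon(R)$; see~\cite[Definition~8.5]{CD}. The product structure on a thickened surface is unique up to isotopy~\cite[Lemma~3.5]{Wa}. So the result of a deflation is well defined up to isotopy, and it does not change if we first enlarge the cavity by slitting the foliation along a compact piece of a leaf.

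Foliations are assumed to have continuous tangent planes, while the holonomy may be just continuous. Every topological foliation of a three-manifold is isotopic to such a foliation~\cite{Ca}.

\begin{theo}\label{main-th}
Let~$R$ be a rectangular diagram of a link, and let~$\varepsilon>0$ be such that~$\Omega_\varepsilon(R)$ is defined. Let~$\mathscr F$ be any co-oriented codimension-one foliation of~$M=\mathbb S^3\setminus N_\varepsilon(R)$ such that the components of~$\partial M$ are leaves co-oriented into~$M$. Then there is a rectangular diagram~$\Xi$ of a foliation in the complement of~$\widehat R$ such that~$\widehat\Xi$ is isotopic to~$\mathscr F$ relative to~$\partial M$.
\end{theo}

For foliations of finite depth these are Theorems~8.7 and~11.1 of~\cite{CD}.

\begin{rema}\label{isotopy-rem}
It is enough to take~$\mathscr F$ to~$\widehat\Xi$ by an isotopy of~$\mathbb S^3$ fixed on~$\widehat R$. Indeed, $N_\varepsilon(R)\setminus\widehat R$ is an open collar attached to~$M$, so such an isotopy can be replaced by one that preserves~$M$. Its effect on~$\partial M$ can then be undone, since an isotopy of a boundary leaf extends to an isotopy preserving every leaf.
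\end{rema}

\section{Book surfaces and their diagrams}\label{book-sec}
All surfaces below are co-oriented and transverse to the binding. A generic tangency of a surface with a page is a \emph{saddle} or a \emph{center}.

\begin{defi}
A surface is a \emph{book surface} if it has no centers and every component of its intersection with a page is a compact tree. The components that contain no saddle are arcs, and are called \emph{chords} if both ends lie on the binding. The \emph{movie} of the surface records, for each page, how the arcs pair up their ends.
\end{defi}

A book surface may have boundary, or may be a union of non-compact leaves. Disjoint arcs in a disc are determined up to isotopy by their ends. Hence compact book surfaces with the same boundary and the same movie are related by a page-preserving isotopy.

A \emph{band} for a surface~$\Sigma$ is an arc in a page that meets~$\Sigma$ only at its two ends, its \emph{feet}, and approaches both of them from the positive side. When the page passes a saddle in one of the two directions, the intersection with~$\Sigma$ is surgered along a band.

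\begin{defi}
Let~$\delta_\theta$ be a continuous family of bands, one in each page of an open time interval. Surgering~$\Sigma$ along all of them is a \emph{band move}. An end of the interval is either \emph{closed}, which means that~$\delta_\theta$ shrinks to a saddle and this saddle disappears, or \emph{open}, which means that~$\delta_\theta$ tends to a band and a new saddle appears. The move is a \emph{tubing} if both ends are open, a \emph{compression} if both are closed, and a \emph{shift} otherwise.

A \emph{finger move} adds a thin sphere around an arc of the binding lying on the positive side of~$\Sigma$, and attaches this sphere to~$\Sigma$ by a tubing. A \emph{retraction} is the inverse of a finger move made for the opposite co-orientation.
\end{defi}

Shifts, finger moves and retractions are isotopies that push a disc across a ball in the positive direction. By splitting off shifts, we can make the time interval of any of our moves as short as we wish. For moves other than shifts we can also place it anywhere within the original interval.

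Now we bring in the second circle. Let~$\Sigma$ be a book surface without boundary and without spherical components. Here we allow saddles with more than four prongs. An \emph{axis} for~$\Sigma$ is a closed curve~$c$ that meets each page once, is transverse to the pages and to~$\Sigma$, and passes through all saddles of~$\Sigma$.

A chord disjoint from~$c$ cuts its page in two. The arc of the binding on the side away from~$c$ is the \emph{shadow} of the chord. As time varies, the chord and its shadow persist until the chord meets~$c$. This does happen, since otherwise the chord would sweep a sphere. So the chord sweeps a disc, which we call a \emph{tile} of~$\Sigma$. The two ends of its lifetime are distinct, because~$c$ crosses~$\Sigma$ there in opposite directions. The \emph{rectangle} of the tile is the product of its lifetime and its shadow. It is \emph{positive} if~$c$ is on the positive side of the chord. Let~$\Pi(\Sigma)$ be the set, possibly infinite, of all these rectangles. For the union of the tiles of a closed diagram and the axis~$\mathbb S^1_{\tau=1}$, this construction returns the diagram.

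\begin{lemm}\label{compat-lem}
The rectangles of~$\Pi(\Sigma)$ are pairwise compatible.
\end{lemm}

\begin{proof}
Let the rectangles~$r,r'$ of two different tiles intersect. Suppose that their lifetimes have disjoint interiors. At a common end of the lifetimes, both tiles contain the point of~$c$. The prongs issuing from this point cut the binding into arcs, and the two shadows are different arcs among them. So~$r$ and~$r'$ meet only in common vertices.

Otherwise the two chords coexist and are disjoint. Then one shadow, say that of~$r'$, contains the other in its interior, and the chord of~$r'$ separates~$c$ from the chord of~$r$. The axis cannot reach the latter chord during the lifetime of the former. This includes the ends of that lifetime, since the chords arriving at a saddle have disjoint shadows. Hence the rectangles cross.
\end{proof}

Suppose that during a closed time interval~$c$ misses~$\Sigma$ and stays in the region of the page adjacent to the positive side of some chord. We can push the chord across this arc of~$c$ without changing the movie. The shadow is replaced by its complement during the interval, so this \emph{push} is a positive vertical bubble creation.

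\begin{lemm}\label{bubble-lem}
Let~$\Sigma'$ be obtained from~$\Sigma$ by a finger move or a retraction. Let~$c$ be an axis for both surfaces that runs inside the tube of the move from one of its saddles to the other, and otherwise avoids the tube. Then~$\Pi(\Sigma')$ is obtained from~$\Pi(\Sigma)$ by positive bubble moves.
\end{lemm}

\begin{proof}
By symmetry it suffices to consider a finger move. Let~$I$ be its time interval and~$J$ its arc of the binding. Push the chord of~$\Sigma$ to which the tube is attached across~$c$ during~$I$. This creates a negative rectangle with lifetime~$I$ whose shadow contains~$J$. Split it by the horizontal bubble creation along~$\mathbb S^1\times J$, which is positive. The result is~$\Pi(\Sigma')$ if~$c$ does not enter the thin sphere at other times. Each further passage of~$c$ through the sphere is accounted for by one more push.
\end{proof}

\begin{lemm}\label{flype-lem}
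Let~$\Sigma$ and~$\Sigma'$ be book surfaces with a common axis~$c$ and the same points on the binding. Suppose that~$\Sigma'$ is obtained by moving~$\Sigma$ in the positive direction across a compact region~$U$, and that the movies differ by finitely many shifts with disjoint time intervals. Then~$\Pi(\Sigma')$ is obtained from~$\Pi(\Sigma)$ by positive bubble moves and positive flypes.
\end{lemm}

\begin{proof}
The axis meets the interior of~$U$ in finitely many arcs. Cut in half those that run from one surface to the other. Now the closure of each arc misses~$\Sigma$ or~$\Sigma'$. In the first case push~$\Sigma$ across the arc, and in the second case push~$\Sigma'$ back across it. These are positive bubble creations for~$\Sigma$ and inverses of positive bubble reductions for~$\Sigma'$. So we may assume that~$c$ does not enter the interior of~$U$, and meets both surfaces at the same points. Then the chords common to the two movies have the same shadows, and we can treat the shifts one at a time.

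Consider one shift. Reflecting~$\theta$ if necessary, assume that its time interval begins with the closed end. In each page of the interval, two chords of~$\Sigma$ and two chords of~$\Sigma'$ form a quadrilateral with vertices on the binding. Call them the \emph{lower} and the \emph{upper} sides, respectively. Exactly one side, the \emph{front} side, separates~$c$ from the quadrilateral.

Let~$t_1<\ldots<t_k$ be the moments at which~$c$ meets the quadrilateral, $t_1$ and~$t_k$ being the ends of the interval. For~$1<j<k$, the axis passes at~$t_j$ through a point common to a lower and an upper side, and these two exchange the role of the front side. If this point is a saddle, their common vertex jumps to a new position. The other three vertices stay, because a saddle involving both lower or both upper sides would produce a closed curve in one of the surfaces. Just after~$t_1$ the axis lies between the two lower sides, so the front side is an upper one. Similarly, it is a lower one just before~$t_k$. Hence~$k$ is odd.

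For odd~$j$, let~$\Sigma_j$ be the result of performing the shift only from~$t_1$ to~$t_j$, with the new saddle placed on~$c$. If a saddle is already there, the two merge into one with six prongs. Thus~$\Sigma_j$ has the chords and shadows of~$\Sigma'$ over~$(t_1;t_j)$, and those of~$\Sigma$ elsewhere. We claim that~$\Pi(\Sigma_j)\mapsto\Pi(\Sigma_{j+2})$ is a positive flype.

Put~$(\theta_1,\theta_2,\theta_3)=(t_j,t_{j+1},t_{j+2})$. Let~$\varphi_0,\varphi_1,\varphi_2,\varphi_3$ be the vertices over~$(\theta_1;\theta_2)$ in cyclic order, the front side joining~$\varphi_3$ to~$\varphi_0$. Reflecting~$\varphi$ if necessary, assume that at~$\theta_2$ the axis passes by the vertex~$\varphi_0$, and denote the new position of this vertex by~$\varphi_4$. The shadows of the sides are as follows:
$$\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{lower (in }\Sigma_j)}&\multicolumn{2}{c}{\text{upper (in }\Sigma_{j+2})}\\\hline
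(\theta_1;\theta_2)&{[\varphi_0;\varphi_1]}&{[\varphi_2;\varphi_3]}&{[\varphi_0;\varphi_3]}&{[\varphi_1;\varphi_2]}\\
(\theta_2;\theta_3)&{[\varphi_1;\varphi_4]}&{[\varphi_2;\varphi_3]}&{[\varphi_3;\varphi_4]}&{[\varphi_1;\varphi_2]}
\end{array}$$
The upper side with shadow~$[\varphi_1;\varphi_2]$ does not meet~$c$ at~$\theta_1$. So this chord exists in both~$\Sigma_j$ and~$\Sigma_{j+2}$ from some earlier moment~$\theta_0$ until~$\theta_1$. Likewise, the chord with shadow~$[\varphi_2;\varphi_3]$ exists in both from~$\theta_3$ until some later moment~$\theta_4$. Therefore the two sets of rectangles differ exactly as in~\eqref{flype-eq}. The axis is on the negative side of the front lower side, so the first rectangle in~\eqref{flype-eq} is negative, as required.
\end{proof}

In both lemmas, the rectangles of the tiles that miss the region between~$\Sigma$ and~$\Sigma'$ take no part in the moves.

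\section{Sweeping a product region}\label{sweep-sec}
A \emph{lens} is a ball bounded by two discs tangent along their common boundary. In this section~$C\subset\mathbb S^3$ is either a lens or the product of a connected closed surface and an interval. Its two boundary surfaces are the \emph{floor}~$S_0$ and the \emph{ceiling}~$S_1$, co-oriented from the first to the second. In a lens, their common boundary is in general position with respect to the pages and misses the binding and the saddles.

\begin{prop}\label{sweep-prop}
Suppose that~$S_0$ and~$S_1$ are book surfaces, and that the interior of~$C$ meets every page in discs. Then there is a sequence of book surfaces in~$C$, each obtained from the previous one by a finger move, a shift or a retraction, that begins with~$S_0$ and ends with a surface having the movie of~$S_1$.
\end{prop}

Consider a co-oriented system of disjoint arcs and circles in a disc, the arcs ending on the boundary. Call a band \emph{active} if it joins two different arcs. Only surgery along an active band changes the pairing of the ends.

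\begin{lemm}\label{two-bands-lem}
Let~$\delta$ and~$\delta'$ be disjoint bands for such a system. Surgery along~$\delta'$ changes the activity of~$\delta$ only in the following two cases, which are symmetric in~$\delta$ and~$\delta'$:
\begin{enumerate}
\item[(a)] both bands join the same two arcs, and~$\delta$ becomes inactive;
\item[(b)] the bands join the same circle to two different arcs, and~$\delta$ becomes active.
\end{enumerate}
\end{lemm}

\begin{proof}
If one band has both feet on one arc and the other has a foot between them, then the second band is enclosed by the first one and cannot reach any other arc. So an active~$\delta$ cannot have a foot split off onto a circle, and can become inactive only as in~(a). For the same reason, two feet of~$\delta$ on one arc cannot be moved to different arcs. An inactive~$\delta$ can therefore become active only if one foot is on an arc and~$\delta'$ joins the circle carrying the other foot to a different arc.
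\end{proof}

\begin{proof}[Proof of Proposition~\ref{sweep-prop}]
\emph{Step 1: a generic sweep.} Let~$S_s$, $s\in[0;1]$, be the levels of a product structure on~$C$. We choose it so that~$s$ has only non-degenerate critical points on the binding, with at least one on each arc of the binding in~$C$. We also require that, up to a constant, $s=x\pm(z^2-y^2)$ near each of them, the binding being the $z$-axis. Then~$S_s$ passes a minimum by a finger move, and a maximum by a retraction. Let~$p$ and~$q$ be the numbers of minima and maxima.

Otherwise let the family be generic. Then, apart from finitely many moments when two tangencies lie in one page, or a center and a saddle are born or cancel, the tangencies of~$S_s$ with the pages are non-degenerate and lie in different pages~\cite{Ce}. Since~$S_s$ moves in the positive direction, its saddles move by shifts.

The extrema cut the arcs of the binding in~$C$ into monotone segments. Mark one point in each segment, taking the endpoint if the segment ends on~$S_0$ or~$S_1$. Identify each point of~$S_s$ on the binding with the marked point of its segment. For every minimum not yet reached and every maximum already passed, add to~$S_s$ a thin sphere around the arc between the two adjacent marked points. Now all our surfaces meet the binding in the same set. We pass from~$S_0$ with~$p$ spheres to~$S_1$ with~$q$ spheres by finitely many steps of three types:
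\begin{enumerate}
\item a page-preserving isotopy, a motion of a center, or a birth or cancellation of a center and a saddle;
\item a short tubing that attaches one of the~$p$ spheres, or a short compression that splits off one of the~$q$ spheres;
\item a shift whose time interval contains at most one other saddle.
\end{enumerate}

\emph{Step 2: erasing the circles.} Erase all circles in the pages and keep only the movie formed by the arcs. We claim that each step either preserves this movie or changes it by a band move, and that each resulting tubing joins two different components of the book surface having this movie. Performing these band moves, we obtain a sequence of book surfaces in~$C$.

The activity of a band can change only when the page passes a saddle. Indeed, if two ends of arcs in one component of the intersection of a page with~$C$ merged on the boundary of a lens, a component other than a disc would appear. So the claim is clear except for a shift of a band~$\delta$ from a time~$t_0$ to a time~$t_1$ across a saddle with band~$\delta'$ at a time~$t$. Say~$t_0<t<t_1$. If~$\delta$ is active on both sides of~$t$, then by Lemma~\ref{two-bands-lem} it does not affect the activity of~$\delta'$, and the movie undergoes a shift. If~$\delta$ is active on neither side, the movie is preserved. In the remaining cases the movie undergoes a band move over~$(t_0;t)$ or~$(t;t_1)$, whose end~$t$ is closed in case~(a) and open in case~(b):
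$$\begin{array}{l|cc}
&\text{(a)}&\text{(b)}\\\hline
\delta\text{ is active only before }t&\text{compression}&\text{shift}\\
\delta\text{ is active only after }t&\text{shift}&\text{tubing}
\end{array}$$

Consider the tubing. Before the step, the surface~$S_s$ has a circle~$\gamma$ in a page between~$t_0$ and~$t$. It is joined to one arc by the saddle at~$t_0$ and to another arc by the saddle at~$t$. The circle bounds a disc in~$C$, so it is null-homotopic in~$S_s$ and separates~$S_s$. The two arcs lie on different sides of~$\gamma$. The arcs of~$S_s$ in all pages avoid~$\gamma$, and they determine the components of the book surface. So the tubing joins different components, as claimed.

\emph{Step 3: counting.} Let~$W$ be the part of~$C$ on the negative side of the current book surface, together with~$S_0$. Every component of the surface separates~$C$, so each tubing joins two different components of~$W$. Shifts and compressions do not change the number of these components. It equals~$p+1$ at the start and~$1$ at the end. Hence there are exactly~$p$ tubings. Reversing the sweep and the co-orientation exchanges tubings and compressions, so there are exactly~$q$ compressions.

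\emph{Step 4: reordering.} Suppose that a tubing follows a shift or a compression. Make the tubing short, and slide the feet of its band along their arcs to points near the ends of the arcs. Now the band is disjoint from the region swept by the previous move, so the two moves can be done in the other order. The band is still active when used first, since case~(b) of Lemma~\ref{two-bands-lem} requires a circle. So the new intermediate surface is a book surface. In this way we move all tubings to the beginning. Symmetrically, we move all compressions to the end.

The~$p$ tubings, which we take at different times, now connect the~$p+1$ components of~$W$. So they join~$S_0$ and the~$p$ spheres in a tree. Perform them in order of the distance from~$S_0$ in this tree, and introduce each sphere only when it is attached. They become~$p$ finger moves. In the same way the~$q$ compressions become retractions.
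\end{proof}

\section{Normalizing a branched surface}\label{branch-sec}
Let~$B$ be a co-oriented branched surface containing~$\partial M$ such that the closures of the components of~$M\setminus B$ are lenses. We say that~$B$ \emph{carries}~$\mathscr F$ if~$\mathscr F$ is obtained from a foliation of a fibered neighborhood~$N\subset M$ of~$B$, transverse to the fibers and tangent to~$\partial N$, by deflating the complementary lenses. Each lens deflates to a disc in a leaf, which we call its \emph{plaque}. We require the plaques to lie in different leaves in the interior of~$M$.

Such a~$B$ is produced by a standard construction; compare~\cite{GO}. Take a smooth flow transverse to~$\mathscr F$. By compactness there are finitely many small discs, in different leaves and in general position, whose interiors cut the orbits into short segments. Inflate each disc to a lens. What remains of~$M$ is fibered by compact segments of orbits, and collapsing them gives~$B$.

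From now on we move~$M$, $\mathscr F$ and~$B$ together by isotopies of~$\mathbb S^3$ fixed on~$\widehat R$. We keep~$B$ in general position, so that its branch locus avoids the binding and the tangencies of~$B$ with the pages. The intersection of~$B$ with a page is a graph, which is oriented by the co-orientation of~$B$.

\begin{defi}
The branched surface~$B$ is in \emph{book position} if it has no centers and no page contains an oriented cycle of~$B$.
\end{defi}

In book position, every oriented path extends in both directions until it reaches the binding. So~$\partial M$ and the floors and ceilings of the lenses are book surfaces, and~$B$ cuts each page into discs.

\begin{lemm}\label{finger-lem}
An isotopy fixed near~$\widehat R$ brings~$B$ to book position.
\end{lemm}

\begin{proof}
Fix a point of the binding outside~$\widehat R\cup B$ and a time interval. In each page of the interval take a segment of the radius issuing from this point, short of the midpoint and varying continuously. Suppose that all these segments are transverse to~$B$, and that they miss the branch locus and end off~$B$. Apply finger moves along the segments to the sheets they cross, one after another, starting from the binding. This is an isotopy supported away from~$\widehat R$. In the pages of a slightly smaller interval, each crossed edge is cut and its two ends are led to the binding. In pages outside the interval, only some short chords are added. No centers and no oriented cycles are created.

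To remove a center, join it to the binding by a radial segment, and clear the segment of other sheets as above, using a very short time interval. Then drag the center along the segment across the binding. The center disappears, and the nearby circles now split off a short chord at a new saddle. So we may assume that~$B$ has no centers.

In any given page, there are finitely many radial segments that are transverse to~$B$, miss the vertices of the graph and~$\widehat R$, and together cross every cycle. The corresponding segments in all nearby pages cross every oriented cycle there. Indeed, since there are no centers, an oriented cycle in a nearby page cannot be small or turn back near a vertex, so it follows a cycle in the given page. By compactness, finitely many such families of segments serve all pages. Perturb them to issue from different points of the binding. Then they are disjoint, and we can apply finger moves along all of them. No oriented cycle survives.
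\end{proof}

These finger moves may have pierced the tube. The next lemma allows us to restore it.

\begin{lemm}\label{attach-lem}
Let~$B$ be in book position and carry~$\mathscr F$. Let a book surface~$T'$ be obtained from~$T=\partial M$ by pushing a disc~$D$ across a ball in the negative direction, away from~$\widehat R$. Then~$B\cup T'$ is in book position and carries a foliation that is isotopic to~$\mathscr F$ and bounded by~$T'$.
\end{lemm}

\begin{proof}
Leaves close to~$T$ contain discs lying over~$D$. Take one of these discs for a new plaque, inflate it, and push the thin layer of leaves under it across the ball. The ball becomes a new lens, and the foliation changes by an isotopy.

Suppose that~$B\cup T'$ has a simple oriented cycle in some page. Start on the cycle and follow the orientation, always choosing the extreme branch on the side of the disc that the cycle bounds. This path never leaves the disc. If that side is positive, the path eventually stays in~$B$. If it is negative, the path either stays in~$B$, or arrives at~$T'$ and stays there. In every case it reaches the binding, a contradiction.
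\end{proof}

\begin{prop}\label{position-prop}
After an isotopy fixed on~$\widehat R$, the foliation~$\mathscr F$ is carried by a branched surface in book position whose boundary surface~$\partial M$ has the movie of~$\widehat\Omega_{\varepsilon'}(R)$ for some~$\varepsilon'>0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{finger-lem}, and choose~$\varepsilon'$ so small that the isotopy is fixed near the closure of~$N_{\varepsilon'}(R)$. The region between~$\partial M$ and a smoothing of~$\widehat\Omega_{\varepsilon'}(R)$ is a product. It is bounded by book surfaces, so it meets the pages in discs. Apply Proposition~\ref{sweep-prop} to each of its components, starting from~$\partial M$ and using the opposite co-orientation. Then apply Lemma~\ref{attach-lem} to each of the resulting moves.
\end{proof}

\section{Proof of the main result}\label{proof-sec}
Let~$B$ be as in Proposition~\ref{position-prop}, and put~$T=\partial M$.

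\smallskip\noindent\emph{Step 1: the axis.}
In each lens of~$B$, push the ceiling slightly inward near its saddles, and apply Proposition~\ref{sweep-prop} to the smaller lens. Append the original ceiling to the resulting sequence. We get a sequence of book surfaces from the floor to the ceiling. Its last step changes the movie by short shifts at different times, and every other step is a finger move, a shift or a retraction.

By general position, different saddles of~$B$ and of these surfaces lie in different pages, none of which contains an arc of~$\widehat R$. By adding shifts, shrink the time interval of each finger move and each retraction until it contains no other saddle. In the same way, shrink each tunnel of~$T$ around the page containing its arc of~$\widehat R$. This takes two shifts of~$T$ in the negative direction. By Lemma~\ref{attach-lem} it adds two lenses to~$B$, in each of which the floor and the ceiling differ by one shift. After reparametrizing~$\theta$ and~$\varphi$, we may assume that~$T$ has the movie of~$\widehat\Omega_\varepsilon(R)$.

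Now choose a closed curve~$c$ meeting each page once, transversely, as follows. It passes through all the saddles. It runs through each tunnel, and through the tube of each finger move and retraction, from one saddle to the other. At other times it stays in~$M\setminus T$, avoids these tubes, and is in general position. This is possible because the prescribed pieces occupy disjoint time intervals, and~$M$ meets every page away from the tunnels in a connected set. Then~$\Pi(T)=\Omega_\varepsilon(R)$.

Thicken~$B$ to a fibered neighborhood~$N$, pushing the intermediate surfaces into the slightly smaller lenses. We take~$N$ so thin that the binding and~$c$ meet it in fibers, and its leaves are tangent to pages only along the fibers over the saddles of~$B$. A curve in which a leaf meets a page follows oriented paths of~$B$ in this or a nearby page, so it is compact and contains no cycle. No leaf is a sphere, by Reeb stability. Hence the leaves without plaques are book surfaces with axis~$c$.

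Let~$S$ be a choice of one surface from the sequence in each lens. Take the leaves that contain plaques and replace each plaque by the chosen surface. The result~$\Sigma(S)$ is a book surface with axis~$c$, too. Indeed, each of its curves in a page consists of finitely many arcs of~$S$ and arcs in~$N$. A closed curve cannot lie in~$S$, so it would pass through the interior of~$N$. It would then enclose a curve of a nearby leaf without plaques, and that curve could not reach the binding. We write~$\Sigma_-$ and~$\Sigma_+$ for~$\Sigma(S)$ when~$S$ consists of all the floors and of all the ceilings, respectively.

\smallskip\noindent\emph{Step 2: the packs.}
Call a tile of a leaf or of~$\Sigma(S)$ \emph{ordinary} if it lies in the interior of~$N$, and \emph{special} otherwise. The surfaces~$\Sigma(S)$ all have the same ordinary tiles, and each has finitely many special ones.

Let~$\varphi$ be a point of the binding in~$N$. If~$\varphi$ is not the bottom of its fiber, it lies on~$\Sigma_-$ or on a leaf without plaques. Since tiles are discs, the tiles at points just below~$\varphi$ are parallel copies of the finitely many tiles of this surface at~$\varphi$. The same holds above~$\varphi$, with~$\Sigma_+\cup T$ in place of~$\Sigma_-$. Hence the ordinary tiles form families parametrized by open intervals. Each family converges at its upper end to a special tile of~$\Sigma_-$, and at its lower end to a special tile of~$\Sigma_+\cup T$. Each of these special tiles is the end of exactly one family, so there are finitely many families.

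Add the two limit tiles to each family and pass to rectangles. The four corners of a tile move strictly monotonically along fibers of the binding and of~$c$. By Lemma~\ref{compat-lem}, the lifetime shrinks when the shadow grows, and vice versa. So we obtain a finite set~$\Xi$ of packs. The set~$\Pi_{\max}$ comes from the special tiles of~$\Sigma_-$. The set~$\Pi_{\min}$ comes from those of~$\Sigma_+$, together with~$\Pi(T)=\Omega_\varepsilon(R)$.

\smallskip\noindent\emph{Step 3: the conditions of Definition~\ref{foli-def}.}
Two tiles from our packs lie in a common book surface unless one is first and the other is last. So their rectangles are compatible by Lemma~\ref{compat-lem}.

A vertex~$(\theta,\varphi)$ of a rectangle corresponds to an edge of the tile, which is an arc in the page~$\theta$ from~$c$ to the point~$\varphi$. A corner arc is the graph of the holonomy along such an edge, and it is oriented by the co-orientation of the leaves. Suppose that two corner arcs pass through~$(\theta,\varphi)$ and both continue in the positive direction. Then both are given by the holonomy along the same edge, namely the one ending at~$\varphi$ in~$\Sigma_+\cup T$ or in a leaf without plaques. The same holds in the negative direction, with~$\Sigma_-$. So two corner arcs that meet coincide wherever both are defined, and their union is a consistently oriented monotone graph. This proves~(1).

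Change~$S$ from the floors to the ceilings one step at a time. By Lemmas~\ref{bubble-lem} and~\ref{flype-lem}, $\Pi(\Sigma(S))$ changes by positive bubble moves and positive flypes that do not involve ordinary tiles. Discarding the rectangles of ordinary tiles, we get a sequence of moves from~$\Pi_{\max}$ to~$\Pi_{\min}\setminus\Omega_\varepsilon(R)$. This proves~(2).

A closed diagram in~$\Pi_{\max}$ would give a compact component of~$\Sigma_-$ all of whose tiles are special. So~(3) holds if~$\mathscr F$ has no compact leaves in the interior of~$M$. This is the case for taut foliations, since a closed surface separates~$\mathbb S^3$ and therefore meets no closed transversal. The general case is deferred to Section~\ref{compact-sec}.

\smallskip\noindent\emph{Step 4: the isotopy.}
Slit~$N$ along all special tiles in its interior, within the pages, keeping the points on the binding and on~$c$ fixed. In the same way, push the standard tiles~$\widehat r$, $r\in\Pi_{\min}\setminus\Omega_\varepsilon(R)$, off those of~$\Pi_{\max}$ wherever they touch, except along the common boundary of these two quasi-surfaces. These operations only enlarge the cavities, so deflation still gives~$\mathscr F$ and~$\widehat\Xi$, respectively.

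Both resulting sets are unions of boxes, one for each pack, and in both the boxes are glued along their sides as the corner arcs prescribe. So there is a homeomorphism~$h$ from the first set to the second that takes each tile to the tile with the same rectangle, preserves~$\theta$, and is the identity on the binding. In each page, $h$ takes chords to chords with the same ends. It therefore matches the boundaries of the complementary discs.

Extend~$h$ over these discs, continuously in~$\theta$, so that it is the identity on the binding and on~$\widehat R$. There is no obstruction to this, since the discs change their type only in finitely many pages and the group of homeomorphisms of a disc fixed on the boundary is contractible. Now the Alexander trick, applied in every page, gives an isotopy from the identity to~$h$. It is fixed on~$\widehat R$, because~$\widehat R$ consists of radii. After deflation, it takes~$\mathscr F$ to~$\widehat\Xi$. By Remark~\ref{isotopy-rem}, Theorem~\ref{main-th} is proved for foliations with no compact leaves in the interior.\qed

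\section{Foliations with compact leaves}\label{compact-sec}
To complete the proof of Theorem~\ref{main-th} in general, it remains to ensure that every compact leaf with a plaque contains an ordinary tile. This requires only some care in choosing~$c$ and the plaques added in Lemma~\ref{attach-lem}. The branched surface and~$c$ do not depend on the levels of those plaques. So we choose these levels last, each much closer to the boundary than all compact leaves with earlier plaques.

Consider first a plaque of the original branched surface. In Lemma~\ref{finger-lem} we may apply a finger move to every sector. Outside its time interval, such a finger is a short chord lying entirely in the sector. Let~$c$ cross each of these chords twice in quick succession. This creates a tile inside every sector. Next to the boundary of the plaque, its leaf runs over a sector strictly between the ends of the fibers. The leaf contains no other plaque, so it does this over the whole sector. Hence it contains an ordinary tile.

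Now consider a plaque added in Lemma~\ref{attach-lem} for a move~$T\mapsto T'$ across a ball~$E$. If the plaque is close enough to~$T$, its leaf contains a copy of every tile of~$T$ disjoint from~$E$. So it suffices to find one such tile in the component of~$T$ that meets~$E$.

Just before each of the final short tunnels opens, let~$c$ come to it from outside of all the successive boundary surfaces. Just after it closes, let~$c$ go back by the same route. Take any of these surfaces, and consider the last moment before the middle of the tunnel and the first moment after it at which~$c$ meets this surface. Each of them is either a crossing of the same chord on the route, or a saddle of the tunnel. So they are the two ends of a tile, whose lifetime is very short.

We may assume that all our moves have short time intervals. Then one of the two discs that bound~$E$ is confined to a short time interval. Every component of the link has at least two tunnels, so one of them occurs away from this interval. Take the tile produced by this tunnel on the surface containing that disc. It misses~$E$, and hence is a tile of both~$T$ and~$T'$. This proves condition~(3) of Definition~\ref{foli-def}, and with it Theorem~\ref{main-th}.\qed

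\begin{thebibliography}{99}
\bibitem{Al} J.\,W.\,Alexander, On the subdivision of 3-space by a polyhedron, \emph{Proc. Nat. Acad. Sci. USA} \textbf{10} (1924), 6--8.
\bibitem{Ca} D.\,Calegari, Leafwise smoothing laminations, \emph{Algebr. Geom. Topol.} \textbf{1} (2001), 579--585.
\bibitem{Ce} J.\,Cerf, La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie, \emph{Publ. Math. IH\'ES} \textbf{39} (1970), 5--173.
\bibitem{CD} M.\,Chernavskikh, I.\,Dynnikov, Rectangular diagrams of foliations, \emph{Trudy Mat. Inst. Steklova}, doi:10.4213/tm4508; arXiv:2508.07732.
\bibitem{DP17} I.\,Dynnikov, M.\,Prasolov, Rectangular diagrams of surfaces: representability, \emph{Sb. Math.} \textbf{208} (2017), no.~6, 781--841; arXiv:1606.03497.
\bibitem{DP20} I.\,Dynnikov, M.\,Prasolov, Rectangular diagrams of surfaces: the basic moves, arXiv:2011.04995.
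\bibitem{Ga} D.\,Gabai, Foliations and the topology of 3-manifolds, \emph{J. Differential Geom.} \textbf{18} (1983), 445--503.
\bibitem{GO} D.\,Gabai, U.\,Oertel, Essential laminations in 3-manifolds, \emph{Ann. of Math.} \textbf{130} (1989), 41--73.
\bibitem{IK} T.\,Ito, K.\,Kawamuro, Open book foliation, \emph{Geom. Topol.} \textbf{18} (2014), 1581--1634; arXiv:1112.5874.
\bibitem{La} M.\,Lackenby, A polynomial upper bound on Reidemeister moves, \emph{Ann. of Math.} \textbf{182} (2015), 491--564.
\bibitem{Th} A.\,Thompson, Thin position and the recognition problem for~$S^3$, \emph{Math. Res. Lett.} \textbf{1} (1994), 613--630.
\bibitem{Wa} F.\,Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} \textbf{87} (1968), 56--88.
\end{thebibliography}

\end{document}
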